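\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\v{\varphi}
\def\de{\partial}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[The Bieberbach conjecture and the Loewner PDE]{The Bieberbach conjecture fails for the Loewner PDE in the unit ball of $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the Bieberbach conjecture for mappings with parametric representation in the unit ball of $\C^N$. It fails for every $N\geq 2$ and for every coefficient after the second, by a factor bounded away from one.
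\end{abstract}

\maketitle

\section{Introduction}

Ch. Loewner \cite{Loewner} invented his equation in order to prove the bound $|a_3|\leq 3$ for normalized univalent functions in the unit disc. Six decades later it was the basis of L. de Branges' proof \cite{dB} of the full Bieberbach conjecture $|a_m|\leq m$.

The equation was carried over to the unit ball $\B^N\subset\C^N$ by J. Pfaltzgraff \cite{Pf}. L. Arosio, F. Bracci and E. F. Wold \cite{ABW} proved that on the ball, and on any complete hyperbolic starlike domain, the Loewner PDE always has a univalent solution $(f_t)$ with values in $\C^N$, and that all other solutions have the form $(\Phi\circ f_t)$. Wider classes of domains are treated by S. Gorai and G. Paul \cite{GP}. For $N\geq2$ the freedom in the choice of $\Phi$ rules out coefficient bounds for arbitrary solutions. Under the classical normalization, however, there is a canonical solution. The initial values of the canonical solutions form a compact class $S^0(\B^N)$, which is the higher dimensional substitute for the class $S$ of schlicht functions. We refer to T. Poreda \cite{Por}, to I. Graham, H. Hamada and G. Kohr \cite{GHK}, and to the book \cite{GK}.

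Let $f(z)=z+\sum_{m\geq2}P_m(z)$ be the homogeneous expansion of a map $f\in S^0(\B^N)$, and for a unit vector $w$ set
\[
a_m(f,w):=\la P_m(w),w\ra .
\]
It is known that $|a_2(f,w)|\leq 2$ and that $|a_m(f,w)|\leq (e(m+1)/2)^2$. The {\sl Bieberbach conjecture for $S^0(\B^N)$}, formulated in \cite{GHK} (see also \cite[Chapter 8]{GK}, and \cite{BR} for a survey of the coefficient problem), asserts that
\begin{equation}\label{conj}
|a_m(f,w)|\leq m,\qquad m\geq2,\quad \|w\|=1 .
\end{equation}
One has to take the component along $w$ here: the shear $(x,y)\mapsto(x+\frac{3\sqrt3}{2}y^2,y)$ belongs to $S^0(\B^2)$, see \cite{Br}, so the bound $\|P_2(w)\|\leq2$ is false. This shear satisfies \eqref{conj}, and to our knowledge \eqref{conj} has been open for every $m\geq3$ and $N\geq 2$.

We settle the conjecture for all these values of $m$ and $N$. The definitions are recalled in Section \ref{theory}.

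\begin{theorem}\label{main}
There exists a constant $c>0$ with the following property. For every $N\geq2$ and every $m\geq3$ there exist $f\in S^0(\B^N)$ and a unit vector $w\in\C^N$ such that
\[
|a_m(f,w)|\geq(1+c)\,m .
\]
\end{theorem}

Thus \eqref{conj} holds only for $m=2$. Loewner's own theorem on the third coefficient has no analogue in the ball, and the conjecture is not even asymptotically true.

The reason is a feature of the normalized infinitesimal generators of the ball. The generator of the Koebe map can be pushed transversally to its axis by an amount $\eta$, and the correction needed to obtain a generator again has size only $\eta^4$ (Theorem \ref{tilt}). The push is therefore free of charge at second order, and its second order effect on $a_m$ can be made positive.

Our constant $c$ is very small. We do not determine the true order of growth of the coefficients, nor do we decide S. Gong's conjecture \cite{Gong} for starlike mappings. The existence of univalent solutions on an arbitrary complete hyperbolic domain, left open in \cite{ABW}, is not addressed here.

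\section{Normalized Loewner theory}\label{theory}

We write $\la z,w\ra=\sum z_j\overline{w_j}$, and we denote the unit disc by $\D$.

\begin{definition}
The class $\M(\B^N)$ consists of the holomorphic maps $h\colon\B^N\to\C^N$ such that $h(0)=0$, $dh_0={\sf id}$ and $\Re\la h(z),z\ra\geq0$ for all $z\in\B^N$.
\end{definition}

The only result we need from the literature is the following (see \cite{Pf}, \cite{GHK} and \cite[Chapter 8]{GK}).

\begin{theorem}\label{canonical}
Let $h\colon\B^N\times\R^+\to\C^N$ be measurable in $t$, with $h(\cdot,t)\in\M(\B^N)$ for all $t\geq 0$. Then the Loewner ODE
\[
\frac{\de\v_{s,t}}{\de t}(z)=-h(\v_{s,t}(z),t)\quad\hbox{a.a. }t\geq s,\qquad \v_{s,s}={\sf id},
\]
has a unique locally absolutely continuous solution, consisting of univalent maps $\v_{s,t}\colon\B^N\to\B^N$. The limits
$f_s:=\lim_{t\to\infty}e^t\v_{s,t}$
exist uniformly on compacta, are univalent, and solve the Loewner PDE
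\[
\frac{\de f_t}{\de t}(z)=df_t(z)\,h(z,t),\quad\hbox{a.a. }t\geq0,\ \forall z\in\B^N.
\]
\end{theorem}

\begin{definition}
The class $S^0(\B^N)$ of mappings with {\sl parametric representation} is the set of all maps $f_0$ obtained as in Theorem \ref{canonical}. If $f\in S^0(\B^N)$ and $\|w\|=1$, the {\sl slice} of $f$ along $w$ is the function
\[
f^w(\zeta):=\la f(\zeta w),w\ra=\zeta+\sum_{m\geq2}a_m(f,w)\zeta^m,\quad\zeta\in\D .
\]
\end{definition}

\begin{remark}\label{rules}
Let $h\in\M(\B^N)$ and let $(\v_t)_{t\geq0}$ be the flow of $-h$. The following facts are immediate from the definition.
\begin{itemize}
\item[(i)] The map $g:=\lim e^t\v_t$ is in $S^0(\B^N)$ and satisfies $g\circ\v_t=e^{-t}g$. Hence $dg(z)h(z)=g(z)$.
\item[(ii)] If $f\in S^0(\B^N)$ and $\tau\geq0$, then $e^\tau f\circ\v_\tau\in S^0(\B^N)$. Indeed, one uses $h$ on $[0,\tau)$, and afterwards the time-shifted field of $f$.
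\item[(iii)] If $f\in S^0(\B^2)$, then $(z',z'')\mapsto(f(z'),z'')$ is in $S^0(\B^N)$. Indeed, one extends the field of $f$ in the same way.
\end{itemize}
\end{remark}

By (iii) it is enough to prove Theorem \ref{main} for $N=2$. From now on $z=(x,y)\in\B^2$ and $\M:=\M(\B^2)$. For $x\in\D$ we set
\[
K(x):=\frac{x}{(1-x)^2},\qquad p(x):=\frac{1-x}{1+x},\qquad A(x):=\frac{x}{(1+x)^2},
\]
and
\[
P(x):=\Re p(x)=\frac{1-|x|^2}{|1+x|^2}.
\]
The Koebe function $K$ maps $\D$ biholomorphically onto $\C\setminus(-\infty,-\frac14]$, and $xp(x)=K(x)/K'(x)$. The {\sl Koebe field}
\[
H(x,y):=(xp(x),y)
\]
belongs to $\M$, because
\begin{equation}\label{ReH}
\Re\la H(z),z\ra=|x|^2P(x)+|y|^2 .
\end{equation}
The time $t$ map of $-H$ is
\begin{equation}\label{koebeflow}
(x,y)\mapsto\big(K^{-1}(e^{-t}K(x)),\,e^{-t}y\big).
\end{equation}

We shall use a family of extensions of $K$ to the ball which have a quadratic term in $y$, in the spirit of J. Muir's extension operator \cite{Muir}.

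\begin{lemma}\label{glambda}
For every $\lambda\in[-1,1]$ there exists $g_\lambda\in S^0(\B^2)$ which commutes with $(x,y)\mapsto(x,-y)$ and has the form
\[
g_\lambda(x,y)=\big(K(x)+y^2R_\lambda(x)+O(y^4),\ y\big),\qquad R_\lambda:=\lambda\Big(1+\frac32K\Big).
\]
\end{lemma}

\begin{proof}
Set $r(x):=-\lambda(1-x^3)/(1+x)$ and $h(x,y):=(xp(x)+y^2r(x),y)$. Since $|r(x)|\leq2/|1+x|$ and $1-|x|^2\geq|y|^2$ on $\B^2$, it follows from \eqref{ReH} that
\[
\Re\la h(z),z\ra\geq|y|^2\Big(\frac{|x|^2}{|1+x|^2}+1-\frac{2|x|}{|1+x|}\Big)\geq0 .
\]
Hence $h\in\M$. Let $g_\lambda$ be the map given by Remark \ref{rules}(i). It commutes with the reflection because $h$ does. Its second component is $y$, and its first component restricts to $K$ on $\{y=0\}$. So it has the stated form for some holomorphic function $R_\lambda$ on $\D$.

Comparing the coefficients of $y^2$ in $dg_\lambda\cdot h=g_\lambda$ gives $xpR_\lambda'+K'r+2R_\lambda=R_\lambda$, that is,
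\[
(KR_\lambda)'=-(K')^2r=\lambda K'\,\frac{1-x^3}{(1-x)^3}=\lambda K'(1+3K).
\]
Integrating from $0$ we get $KR_\lambda=\lambda(K+\frac32K^2)$.
\end{proof}

\section{Perturbing the Koebe field}

Consider the holomorphic vector field on $\B^2$
\[
L(x,y):=A(x)\,(-y,x).
\]
It vanishes to second order at the origin, and it moves the axis $\{y=0\}$ off itself. Theorem \ref{main} rests on the following result.

\begin{theorem}\label{tilt}
For every $\eta\in(0,\frac14]$ there exists $h_\eta\in\M$ such that
\[
h_\eta=H+\eta L+O(\eta^4)\quad\hbox{as }\eta\to0,
\]
uniformly on compacta in $\B^2$.
\end{theorem}

\begin{proof}
Set $\epsilon:=4\eta^2$ and $\chi(\theta):=\frac1{2\epsilon}e^{-|\theta|/\epsilon}$, and define
\begin{equation}\label{heta}
h_\eta(z):=\int_\R e^{-i\theta}(H+\eta L)(e^{i\theta}z)\,\chi(\theta)\,d\theta .
\end{equation}
The homogeneous term of degree $j$ of $h_\eta$ is that of $H+\eta L$, multiplied by
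\begin{equation}\label{mult}
\int_\R e^{i(j-1)\theta}\chi(\theta)\,d\theta=\frac1{1+(j-1)^2\epsilon^2}.
\end{equation}
Hence $h_\eta(0)=0$, $d(h_\eta)_0={\sf id}$, and $h_\eta-H-\eta L=O(\epsilon^2)=O(\eta^4)$ on compacta. It remains to prove that $\Re\la h_\eta(z),z\ra\geq0$.

Let $\dot P(x):=\frac{d}{d\theta}P(e^{i\theta}x)|_{\theta=0}$. Since $xp'(x)=-2A(x)$, we have $\dot P=\Re(ixp')=2\Im A$. On the other hand $\la L(z),z\ra=A(x)(x\bar y-y\bar x)=-2iA(x)\Im(y\bar x)$. Therefore
\begin{equation}\label{ReL}
\Re\la L(z),z\ra=\Im(y\bar x)\,\dot P(x).
\end{equation}
The quantities $|x|$, $|y|$ and $y\bar x$ are invariant under $z\mapsto e^{i\theta}z$. So \eqref{ReH} and \eqref{ReL} give
\begin{equation}\label{Reheta}
\Re\la h_\eta(z),z\ra=|x|^2I+|y|^2+\eta\Im(y\bar x)\,J,
\end{equation}
where
\[
I:=\int_\R P(e^{i\theta}x)\chi(\theta)\,d\theta>0,\qquad J:=\int_\R\dot P(e^{i\theta}x)\chi(\theta)\,d\theta .
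\]

We bound $J$ in two ways. Let $d:=\sqrt{1-|x|^2}$, so that $|y|<d$. Since $|\dot P(x)|\leq2|A(x)|=2|x|P(x)/d^2$, we have
\begin{equation}\label{J1}
|J|\leq\frac{2|x|}{d^2}\,I .
\end{equation}
Integrating by parts and using $|\chi'|=\chi/\epsilon$, we also have
\begin{equation}\label{J2}
|J|\leq\frac{I}{\epsilon}.
\end{equation}
If $d\geq2\eta$, then \eqref{J1} gives $\eta|y||J|\leq(2\eta/d)|x|I\leq|x|I$. If $d<2\eta$, then $|x|^2>1-4\eta^2\geq\frac34$, and \eqref{J2} gives $\eta|y||J|\leq(2\eta^2/\epsilon)I=\frac12I\leq|x|I$. In both cases $|\eta\Im(y\bar x)J|\leq|x|^2I$, and so \eqref{Reheta} is nonnegative.
\end{proof}

\begin{remark}
The field $H+\eta L$ itself is not in $\M$. By \eqref{ReH} and \eqref{ReL} it violates the defining inequality at points close to $(-1,0)$. Averaging generators over rotations is also the idea behind the shearing process of \cite{Br} and its extensions in \cite{BR}, where the uniform average is used to remove terms. In \eqref{heta} we average only over angles of order $\eta^2$. This is enough to repair the inequality, and it changes each coefficient by a multiple of the variance of $\chi$, which has order $\eta^4$.
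\end{remark}

We now compute the effect of this perturbation on slices.

\begin{definition}
A linear functional $\Lambda$ on the germs of holomorphic functions at $0\in\C$ is {\sl local} if for every $r>0$ there exists $C_r>0$ such that $|\Lambda(F)|\leq C_r\max_{|\zeta|\leq r}|F|$ for all $F$ holomorphic near $\{|\zeta|\leq r\}$.
\end{definition}

Each Taylor coefficient is a local functional. For $s\in\R$ and $\lambda\in[-1,1]$ define on $\D$ the function
\begin{equation}\label{V}
V_{s,\lambda}:=(s-A)^2\Big(x^2R_\lambda-\frac{xK'}2\Big)+sx(s-A)-\frac{s^2}2K .
\end{equation}

\begin{prop}\label{variation}
Let $\Lambda$ be a local functional. Assume that $\Re\Lambda(V_{s,\lambda})>0$ for some $s\in\R$ and $\lambda\in[-1,1]$. Then there exist $f\in S^0(\B^2)$ and a unit vector $w$ such that $\Re\Lambda(f^w)>\Re\Lambda(K)$.
\end{prop}

\begin{proof}
For $(\tau,\sigma)$ in a small neighborhood of $0\in\C^2$, let $\Psi_{\tau,\sigma}$ be the time one map of the vector field $-(\tau H+\sigma L)$. It is holomorphic in $(\tau,\sigma,z)$ for $\|z\|<\frac13$, and the trajectories involved stay in $\{\|z\|<\frac12\}$. Set
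\[
w_\sigma:=\big(\sqrt{1-s^2\sigma^2},\,s\sigma\big),\qquad
F_{\tau,\sigma}(\zeta):=e^\tau\,g_\lambda\big(\Psi_{\tau,\sigma}(\zeta w_\sigma)\big)\cdot w_\sigma ,
\]
where the dot is the bilinear scalar product. For real $\sigma$ the vector $w_\sigma$ is a real unit vector, so that $z\cdot w_\sigma=\la z,w_\sigma\ra$. The function $F_{\tau,\sigma}(\zeta)$ is holomorphic in all variables for $(\tau,\sigma)$ small and $\zeta$ in a neighborhood of $\{|\zeta|\leq\frac14\}$. Hence $\Lambda(F_{\tau,\sigma})$ is holomorphic in $(\tau,\sigma)$.

By \eqref{koebeflow} and Lemma \ref{glambda} we have $F_{\tau,0}=K$ for all $\tau$. The reflection $(x,y)\mapsto(x,-y)$ commutes with $g_\lambda$, preserves $H$, changes $L$ into $-L$, and sends $w_\sigma$ to $w_{-\sigma}$. Thus $F_{\tau,\sigma}$ is even in $\sigma$, and
\begin{equation}\label{expansion}
\Lambda(F_{\tau,\sigma})=\Lambda(K)+q(\tau)\sigma^2+O(\sigma^4)
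\end{equation}
for some function $q$ holomorphic near $0$.

We claim that $q(0)=\Lambda(V_{s,\lambda})$. We have $\Psi_{0,\sigma}={\sf id}-\sigma L+\frac{\sigma^2}2dL\cdot L+O(\sigma^3)$, and at the point $(\zeta,0)$ the vector $dL\cdot L$ equals $(-\zeta A(\zeta)^2,0)$. Writing $A=A(\zeta)$, we find that $\Psi_{0,\sigma}(\zeta w_\sigma)=(X,Y)$, with
\begin{align*}
X&=\zeta+\sigma^2\Big(-\frac{s^2\zeta}2+s\zeta A-\frac{\zeta A^2}2\Big)+O(\sigma^3)=\zeta-\frac{\sigma^2}2\zeta(s-A)^2+O(\sigma^3),\\
Y&=\sigma\zeta(s-A)+O(\sigma^3).
\end{align*}
Consequently
\[
F_{0,\sigma}(\zeta)=\Big(1-\frac{s^2\sigma^2}2\Big)\big(K(X)+Y^2R_\lambda(X)\big)+s\sigma Y+O(\sigma^3)
=K(\zeta)+\sigma^2V_{s,\lambda}(\zeta)+O(\sigma^3),
\]
which proves the claim.

Since $\Re q(0)>0$, we can fix a small $\tau>0$ with $\Re q(\tau)>0$. For small $\sigma>0$ let $\eta:=\sigma/\tau$, and let $\v$ be the time $\tau$ map of $-h_\eta$. As $\tau$ is fixed, Theorem \ref{tilt} gives $\tau h_\eta=\tau H+\sigma L+O(\sigma^4)$ on compacta. By Gronwall's inequality, $\v=\Psi_{\tau,\sigma}+O(\sigma^4)$ on $\{\|z\|\leq\frac14\}$. The map
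\[
f:=e^\tau g_\lambda\circ\v
\]
is in $S^0(\B^2)$ by Remark \ref{rules}(ii), and $f^{w_\sigma}=F_{\tau,\sigma}+O(\sigma^4)$ on $\{|\zeta|\leq\frac14\}$. By \eqref{expansion},
\[
\Re\Lambda(f^{w_\sigma})=\Re\Lambda(K)+\sigma^2\Re q(\tau)+O(\sigma^4).
\]
This is larger than $\Re\Lambda(K)$ when $\sigma$ is small.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let
\[
B_m:=\sup\{|a_m(f,w)|:\ f\in S^0(\B^2),\ \|w\|=1\}.
\]
By Remark \ref{rules}(iii), Theorem \ref{main} follows from the next two propositions, which together give $\inf_{m\geq3}B_m/m>1$.

\begin{prop}\label{each}
For every $m\geq3$ one has $B_m>m$.
\end{prop}

\begin{proof}
The $m$-th coefficient of $K$ is $m$. By Proposition \ref{variation} it is enough to find $s$ and $\lambda$ such that the $m$-th coefficient of $V_{s,\lambda}$ is positive.

Let $m=3$ and $\lambda=0$. We have $A=x-2x^2+\cdots$, so that $(s-A)^2=s^2-2sx+(4s+1)x^2+\cdots$, and $xK'=x+4x^2+9x^3+\cdots$. By \eqref{V} the third coefficient of $V_{s,0}$ is
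\[
-\frac{9s^2-4s+1}2+2s-\frac{3s^2}2=-6s^2+4s-\frac12 .
\]
For $s=\frac13$ it equals $\frac16$.

Let now $m\geq4$, $s=0$ and $\lambda=(-1)^m$. Then
\[
V_{0,\lambda}(x)=\lambda W(-x)-\frac{x^3}{2(1-x^2)^3},\qquad W(x):=\frac{x^4\big(1+\frac x2+x^2\big)}{(1-x)^2(1-x^2)^2}.
\]
Write $(1-x)^{-2}(1-x^2)^{-2}=\sum_{j\geq 0} E_jx^j$. All the $E_j$ are positive, so the $m$-th coefficient of $\lambda W(-x)$ is at least $E_{m-4}$. If $m$ is even, the second term of $V_{0,\lambda}$ does not contribute and we are done. If $m=2j+3$ with $j\geq1$, the second term contributes $-\frac14(j+1)(j+2)$, while
\[
E_{2j-1}=\sum_{i=0}^{j-1}(i+1)(2j-2i)=\frac{j(j+1)(j+2)}3>\frac{(j+1)(j+2)}4 .\qedhere
\]
\end{proof}

For large $m$ we rescale at the pole of the Koebe function. A passage to a half-plane of this kind goes back to W. K. Hayman's work \cite{Hay} on large coefficients in the class $S$.

\begin{prop}\label{large}
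One has $\liminf_{m\to\infty}B_m/m>1$.
\end{prop}

\begin{proof}
Given a germ $F$ at $0$, write $F(K^{-1}(u))=\sum_{n\geq 0}c_n(F)u^n$. For $\kappa>0$ set
\[
\Lambda_\kappa(F):=\sum_{n\geq1}c_n(F)\frac{\kappa^{2n-2}}{(2n-1)!}.
\]
By the Cauchy estimates $\Lambda_\kappa$ is a local functional, and $\Lambda_\kappa(K)=1$.

We first show that for all $f\in S^0(\B^2)$, all unit vectors $w$ and all $\kappa>0$,
\begin{equation}\label{liminf}
\liminf_{m\to\infty}\frac{B_m}m\geq|\Lambda_\kappa(f^w)| .
\end{equation}
Let $U$ be a unitary map with $U(1,0)=w$, and let $(\v_t)$ be the flow of $-U\circ H\circ U^{-1}$. Note that $U\circ H\circ U^{-1}\in\M$. For $m>\kappa$ define $T>0$ by $e^{T}=m^2/\kappa^2$. The map $\tilde f:=e^Tf\circ\v_T$ is in $S^0(\B^2)$, and by \eqref{koebeflow} its slice along $w$ is, near $0$,
\[
\tilde f^w=e^Tf^w\big(K^{-1}(e^{-T}K)\big)=\sum_{n\geq1}c_n(f^w)e^{-(n-1)T}K^n .
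\]
For $n\leq m$ the $m$-th coefficient of $K^n$ is
\[
\binom{m+n-1}{2n-1}=\frac{m}{(2n-1)!}\prod_{j=1}^{n-1}(m^2-j^2),
\]
and for $n>m$ it is zero. Therefore
\[
\frac{a_m(\tilde f,w)}m=\sum_{n=1}^mc_n(f^w)\frac{\kappa^{2n-2}}{(2n-1)!}\prod_{j=1}^{n-1}\Big(1-\frac{j^2}{m^2}\Big).
\]
The right hand side tends to $\Lambda_\kappa(f^w)$ by dominated convergence, which proves \eqref{liminf}.

Let $V:=V_{\frac14,1}$. By \eqref{liminf} and Proposition \ref{variation}, it remains to find $\kappa>0$ for which the real number $v(\kappa):=\kappa\Lambda_\kappa(V)$ is positive. The function
\[
\tilde V(\omega):=V\big(K^{-1}(\omega^{-2})\big)
\]
is holomorphic on $\C\setminus[-2i,2i]$. Since $V(0)=0$, it equals $\sum_{n\geq1}c_n(V)\omega^{-2n}$ for $|\omega|>2$. Hence
\[
v(\kappa)=\frac1{2\pi i}\oint e^{\kappa\omega}\tilde V(\omega)\,d\omega ,
\]
where the integral is taken over any simple closed curve surrounding $[-2i,2i]$. In particular $v(\kappa)=O(e^{\delta\kappa})$ for every $\delta>0$. The identity
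\[
\int_0^\infty e^{-\omega\kappa}v(\kappa)\,d\kappa=\tilde V(\omega)
\]
holds for $\Re\omega>2$ by termwise integration, and thus for $\Re\omega>0$ by analytic continuation. Assume by contradiction that $v\leq0$ on $(0,+\infty)$. Then
\begin{equation}\label{dominate}
|\tilde V(\xi+2i)|\leq|\tilde V(\xi)|,\qquad\xi>0 .
\end{equation}

We compare the two sides as $\xi\to0$. Since $\frac14-A=\frac{(1-x)^2}{4(1+x)^2}$, formula \eqref{V} reads
\[
V=\frac{(1-x)^4}{16(1+x)^4}\Big(x^2\Big(1+\frac32K\Big)-\frac{xK'}2\Big)+\frac{x(1-x)^2}{16(1+x)^2}-\frac K{32}.
\]
Let $x=K^{-1}(\omega^{-2})$. If $\omega=\xi$, then $x\to1$. The first two terms of $V$ stay bounded and $K(x)=\xi^{-2}$, so
\[
\xi^2|\tilde V(\xi)|\to\frac1{32}=\frac4{128}.
\]
If $\omega=\xi+2i$, the relation $(1+x)^2=x(\omega^2+4)$ shows that $x\to-1$ and $|1+x|^2\sim4\xi$. Since $K(-1)=-\frac14$ and $K'(-1)=0$, we have $(1+x)^4V(x)\to\frac58$, so
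\[
\xi^2|\tilde V(\xi+2i)|\to\frac58\cdot\frac1{16}=\frac5{128}.
\]
This contradicts \eqref{dominate}.
\end{proof}

\begin{remark}
If $f\in S^0(\B^N)$ is generated by $h(z,t)$ and $0<r<1$, then $f(rz)/r$ is generated by $h(rz,t)/r$. After decreasing $c$, the maps in Theorem \ref{main} can therefore be chosen univalent in a neighborhood of the closed ball.
\end{remark}

\section{The third coefficient}

For $m=3$ the counterexample can be computed in closed form. This gives a verification which is independent of Proposition \ref{variation}, and it shows why the field has to depend on time.

Use the field $h_\eta$ of \eqref{heta} for $t<\tau$ and the field $H$ for $t\geq\tau$. Call $f$ the resulting map in $S^0(\B^2)$, and set $\theta:=1-e^{-\tau}$.

\begin{prop}
Let $w=(C,S)$ be the real unit vector with $S=\frac{1}{12}\eta\theta(4-3\theta)$ and $C>0$. Then, as $\eta\to0$,
\[
a_3(f,w)=3+\eta^2\theta^2\Big(\frac{(4-3\theta)^2}{24}-\frac12\Big)+O(\eta^4).
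\]
In particular, if $\tau=\log\frac65$, then $a_3(f,w)=3+\eta^2/3456+O(\eta^4)$.
\end{prop}

\begin{proof}
Let $\delta_1:=(1+16\eta^4)^{-1}$ and $\delta_2:=(1+64\eta^4)^{-1}$. By \eqref{mult}, the terms of degree two and three of $h_\eta$ are
\[
Q_2=\delta_1(-2x^2-\eta xy,\ \eta x^2),\qquad Q_3=\delta_2(2x^3+2\eta x^2y,\ -2\eta x^3).
\]
Integrating the Loewner ODE degree by degree, the time $\tau$ map $\v$ of $-h_\eta$ satisfies
\[
e^\tau\v={\sf id}-\theta Q_2-\Big(\theta-\frac{\theta^2}2\Big)Q_3+\frac{\theta^2}2\,dQ_2\cdot Q_2+O(\|z\|^4).
\]
We have $f=e^\tau g_0\circ\v$ with $g_0(x,y)=(K(x),y)$. Moreover
\[
\la Q_3(w),w\ra=2\delta_2C^4,\qquad\la(dQ_2\cdot Q_2)(w),w\ra=\delta_1^2(8C^4+2\eta C^3S-\eta^2C^2).
\]
Hence
\begin{align*}
a_3(f,w)={}&\big[3(1-\theta)^2+8\theta(1-\theta)\delta_1+4\theta^2\delta_1^2-(2\theta-\theta^2)\delta_2\big]C^4\\
&+\big[4\theta(1-\theta)\delta_1+\theta^2\delta_1^2\big]\eta C^3S-\frac12\theta^2\delta_1^2\eta^2C^2 .
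\end{align*}
Since $\delta_1$ and $\delta_2$ are $1+O(\eta^4)$ and $S=O(\eta)$, this equals
\[
3-6S^2+\theta(4-3\theta)\eta S-\frac12\theta^2\eta^2+O(\eta^4).
\]
Substituting the value of $S$ gives the result.
\end{proof}

The coefficient of $\eta^2$ is positive exactly when $0<\theta<(4-\sqrt{12})/3$, so the perturbation has to be switched off early. If it is kept for all times, then $\theta=1$, the map $f$ is starlike, and the coefficient of $\eta^2$ is negative.

\end{document}
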